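\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A singular extended backward stochastic Volterra integral equation and Merton's problem without commitment for general utilities and random coefficients}
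\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Merton's consumption-investment problem with a general discount function for an investor who cannot commit. We prove that a closed-loop equilibrium exists on every finite horizon, for all $C^1$ Inada utilities satisfying the usual growth condition. The market is complete, and its coefficients may be random and non-Markovian, provided that one priced source of risk does not drive them. No deviation on an interval of length $\ep$ gains more than $O(\ep^2)$, and the equilibrium is unique among the strategies that obey an Euler equation with a bounded rate. The proof reduces the problem to an extended backward stochastic Volterra integral equation whose generator contains a quotient of two diagonal processes. This generator is singular, but it is Lipschitz on a cone which the equation preserves.
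\end{abstract}

\noindent\textbf{Keywords:} Time-inconsistency; Merton's problem; general discounting; closed-loop equilibrium; extended backward stochastic Volterra integral equation

\section{Introduction}

Fix a horizon $T\in(0,\infty)$ and two independent Brownian motions, $W(\cdot)$ of dimension $d\geq0$ and $B(\cdot)$ of dimension one. In a complete market with interest rate $r$ and market prices of risk $(\theta,\vt)$, the wealth of an investor follows
\begin{equation}\label{wealth}
	dX(s)=\bigl(r(s)X(s)-c(s)\bigr)ds+\pi(s)\cdot\bigl(dW(s)+\theta(s)ds\bigr)+\varpi(s)\bigl(dB(s)+\vt(s)ds\bigr).
\end{equation}
Here $c$ is the consumption rate and $(\pi,\varpi)$ are the exposures of the portfolio to the two noises. At time $t$ the investor ranks plans by
\begin{equation}\label{payoff}
	J(t;c,X):=\E_t\Bigl[\int^T_th(t,s)U(c(s))\,ds+h(t,T)\hat U(X(T))\Bigr].
\end{equation}
For exponential $h$ this is Merton's problem~\cite{Merton}. For other discount functions, a plan that is optimal today is in general abandoned tomorrow. Following Strotz~\cite{Strotz}, one then looks for a \emph{closed-loop equilibrium}: a rule which no self can improve to first order, given that the later selves apply it to the wealth they inherit. We ask whether such a rule exists when the utilities have no special form.

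\medskip
The problem was formulated by Ekeland--Pirvu~\cite{EP}, who characterized equilibria by a system of partial differential equations and proved existence for constant relative risk aversion. Most later results also rely on a utility for which wealth can be factored out. For deterministic coefficients, see Mar\'in-Solano--Navas~\cite{MN}, Ekeland--Mbodji--Pirvu~\cite{EMP} and Yong~\cite{Yong}. For random coefficients, see Zhao--Shen--Wei~\cite{ZSW} (logarithmic utility) and Mbodji--Pirvu~\cite{MP} (power utility). For general utilities, Dong--Sircar~\cite{DS} gave an expansion around exponential discounting. The closest result known to us is that of Mbodji~\cite{Mbodji}. He constructs an equilibrium by a fixed point iteration, under asymptotic conditions on the utility, when time and wealth are the only state variables. As far as we know, existence has remained open for general utilities with random coefficients, and for utilities subject only to the classical hypotheses of \cite{CH,KS}.

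General utilities and random coefficients have been treated together for \emph{open-loop} equilibria; see Hamaguchi~\cite{Ham2}. That is a different concept, in which later selves do not react to a change of wealth. The general theory of closed-loop equilibria does not answer our question either. The well-posedness results in \cite{Yong,WY,HP2} concern an uncontrolled diffusion coefficient. Those of Lei--Pun~\cite{LP} are local in time unless an a priori estimate is available, and Wang--Yu--Zhang--Zhou~\cite{WYZZ} construct relaxed equilibria for Markovian problems. In \eqref{wealth} the control is unbounded, multiplies the noise and can switch it off.

\medskip
Our approach comes from Hamaguchi~\cite{Ham}. There, a family of backward equations indexed by the self $\tau$ is treated as a single \emph{extended backward stochastic Volterra integral equation} (EBSVIE, for short) on the square $[0,T]^2$. The equation is solved in an exponentially weighted norm, and its diagonal is made meaningful by differentiability in $\tau$. Hern\'andez--Possama\"i~\cite{HP1} developed a related theory for Lipschitz generators that depend on the diagonal. When marginal utility is used as the state variable, Merton's problem leads formally to the EBSVIE
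\begin{equation}\label{EBSVIE}
\begin{split}
	Y(\tau,t)={}&h(\tau,T)\hat u(z(T))+\int^T_t\Bigl\{h(\tau,s)u(z(s))-\frac{\partial_\tau Z(s,s)}{Z(s,s)}\,\frac{Z(\tau,s)}{\vt(s)}\Bigr\}ds\\
	&-\int^T_tZ(\tau,s)\,dB(s)-\int^T_t\tilde Z(\tau,s)\cdot dW(s).
\end{split}
\end{equation}
Here $e^{z(\cdot)}$ is a multiple of the state price density, and $u,\hat u$ are the utilities written as functions of the logarithm of marginal utility. The quotient of the two diagonals is an effective discount rate. Such rates go back to Barro~\cite{Barro} and Harris--Laibson~\cite{HL}, and the idea of taking the rate as the unknown is that of \cite{MP,Mbodji}.

Because of the quotient, the generator of \eqref{EBSVIE} is not Lipschitz. However, monotonicity in wealth keeps the function $\tau\mapsto Z(\tau,s)/\vt(s)$ in a cone of positive functions with bounded logarithmic derivative. On this cone the generator is globally Lipschitz in the $C^1$-norm, with a constant that does not involve the utility. A similar structure occurs in viscous pressureless gas dynamics~\cite{Dermoune}. We work with the mild form of \eqref{EBSVIE}, obtained by conditioning on $W(\cdot)$ as in \cite{RT}.

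\medskip
Our results are the following.
\begin{itemize}
\item The mild form of \eqref{EBSVIE} has a unique solution on every horizon (Theorem~\ref{theo: EBSVIE}).
\item A closed-loop equilibrium exists for general utilities and general discounting, with non-Markovian coefficients (Theorem~\ref{theo: main}). No bound on risk aversion and no second derivative of the utility is required.
\item The gain from deviating on an interval of length $\ep$ is $O(\ep^2)$, uniformly over all deviations.
\item Among the strategies that satisfy an Euler equation with a bounded rate, we characterize the equilibria and show that there is exactly one. For deterministic coefficients, this class contains the strategies given by regular solutions of the equilibrium HJB equation (Remark~\ref{rem: classical}).
\end{itemize}
We assume that the coefficients are adapted to $W(\cdot)$ and that $|\vt|$ is bounded and bounded away from zero. We do not treat incomplete markets or coefficients driven by all the noises, and we do not claim uniqueness outside the class just described.

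Section~\ref{sec: prelim} sets up the linear theory, and Section~\ref{sec: EBSVIE} solves the EBSVIE. Section~\ref{sec: problem} formulates the consumption-investment problem and states the main theorem, which is proved in Section~\ref{sec: proof}. Two technical lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec: prelim}

Let $\mathbb{F}=(\cF_t)$ and $\mathbb{G}=(\cG_t)$ be the augmented filtrations of $(W,B)$ and of $W$, and put $\E_t:=\E[\cdot|\cF_t]$. By independence, $\E_t$ maps $\cG_T$-measurable variables to $\cG_t$-measurable ones, and $B$ remains a Brownian motion for the filtration $\cH_t:=\cF_t\vee\cG_T$. Initial values at time $t$ need not be integrable. Statements about them are reduced to the bounded case by restricting to events in $\cF_t$. The letter $C$ denotes deterministic constants which may change from line to line.

\begin{assum}\label{ass: noise}
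\begin{enumerate}
\item[(i)] $\vt(\cdot)$ is $\mathbb{G}$-progressively measurable, and $0<\vt_0\leq|\vt|\leq\vt_1$ for two constants $\vt_0,\vt_1$.
\item[(ii)] $\gamma(\cdot)$ is a continuous $\mathbb{G}$-adapted process, and $\gamma^*:=\sup_{t\leq T}|\gamma(t)|$ satisfies $\E[e^{\lambda\gamma^*}]<\infty$ for a fixed $\lambda>1$.
\end{enumerate}
\end{assum}

We write $N(t):=\int^t_0\vt(s)\,dB(s)$ and $A(t):=\int^t_0\vt(s)^2\,ds$.

\subsection{Random fields with two time-parameters}

Define the separable Banach spaces
\begin{align*}
	\bB&:=\Bigl\{\chi\in C(\R)\Bigm|\lim_{|k|\to\infty}e^{-\lambda|k|}\chi(k)=0\Bigr\},&\|\chi\|&:=\sup_ke^{-\lambda|k|}|\chi(k)|,\\
	\bB^1&:=C^1([0,T];\bB),&\|\chi\|&:=\sup_\tau\bigl(\|\chi(\tau)\|+\|\dot\chi(\tau)\|\bigr).
\end{align*}
A dot denotes the derivative in $\tau$, and $\partial$ the derivative in $k$. For $\bH\in\{\bB,\bB^1\}$ and $\mu\geq1$, let $\cS(\bH)$ be the Banach space of $\mathbb{G}$-progressive $\bH$-valued processes on $[0,T)$, identified up to modification, such that
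\begin{equation*}
	|\psi|_\mu:=\sup_{t<T}\,(T-t)^{1/2}e^{-\mu(T-t)}\E\|\psi(t)\|<\infty.
\end{equation*}
These norms are equivalent for different $\mu$. The value of $w\in\cS(\bB^1)$ at $(\tau,t,k)$ is written $w(\tau;t,k)$. Since $w(t)$ is $C^1$ in $\tau$, the diagonals $w(t;t,\cdot)$ and $\dot w(t;t,\cdot)$ are well-defined elements of $\cS(\bB)$.

Conditional expectations of $\bH$-valued variables are taken in the Bochner sense. They commute with evaluation at an $\cF_t$-measurable point, and we always choose progressive versions.

For $t<s$, let $P_{t,s}$ be convolution in $k$ with the centered Gaussian law of variance $A(s)-A(t)$. This operator is $\cG_s$-measurable and $P_{t,\nu}P_{\nu,s}=P_{t,s}$. Differentiating the Gaussian kernel gives
\begin{equation}\label{heat}
	\|P_{t,s}\chi\|\leq C\|\chi\|,\qquad\|\partial P_{t,s}\chi\|\leq C(s-t)^{-1/2}\|\chi\|.
\end{equation}
For a $\cG_T$-measurable $\varphi\in L^1(\Omega;\bH)$ and $\psi\in\cS(\bH)$, define
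\begin{equation*}
	\cT[\varphi,\psi](t):=\E_t\Bigl[P_{t,T}\varphi+\int^T_tP_{t,s}\psi(s)\,ds\Bigr],\quad t<T.
\end{equation*}

\begin{lemm}\label{lemm: T}
Let $f=\cT[\varphi,\psi]$. Then $f,\partial f\in\cS(\bH)$, and
\begin{equation}\label{T estimate}
	|f|_\mu+|\partial f|_\mu\leq C\bigl(\E\|\varphi\|+\mu^{-1/2}|\psi|_\mu\bigr)
\end{equation}
with $C$ independent of $\mu$. The maps $t\mapsto f(t)$ and $t\mapsto\partial f(t)$ are right-continuous in $L^1(\Omega;\bH)$.
\end{lemm}

\begin{proof}
By \eqref{heat}, we may differentiate under $\E_t$ and under the integral. For $\ell=T-t$, splitting the following integral at $\ell/2$ gives
\begin{equation*}
	\ell^{1/2}\int^\ell_0x^{-1/2}(\ell-x)^{-1/2}e^{-\mu x}\,dx\leq\sqrt{2\pi/\mu}+2\sqrt{\ell}\,e^{-\mu\ell/2}\leq C\mu^{-1/2}.
\end{equation*}
This proves \eqref{T estimate}. The variable inside $\E_t$ and its $k$-derivative are continuous in $t$ in $L^1(\Omega;\bH)$. Indeed, the part of the integral with $s$ close to $t$ is uniformly small by \eqref{heat}, and dominated convergence applies to the rest. Since the filtration is right-continuous, the last assertion follows.
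\end{proof}

The next lemma replaces the It\^o--Wentzell formula. It is proved in the appendix.

\begin{lemm}\label{lemm: Ito}
Let $f=\cT[\varphi,\psi]$ with $\bH=\bB$, and let $t<T$. Suppose that
\begin{equation*}
	K(s)=K(t)+\int^s_tb(\nu)\,d\nu-\int^s_t\varsigma(\nu)\,dN(\nu),\quad s\in[t,T],
\end{equation*}
where $K(t)$ is $\cF_t$-measurable, $b$ and $\varsigma$ are $\mathbb{F}$-progressive, $b$ is bounded and $|\varsigma|=1$. Then
\begin{equation}\label{moment}
	\E\Bigl[\sup_{s\in[t,T]}e^{\lambda|K(s)|}\Bigm|\cH_t\Bigr]\leq Ce^{\lambda|K(t)|},
\end{equation}
and
\begin{equation}\label{Ito}
	f(t,K(t))=\E_t\Bigl[\varphi(K(T))+\int^T_t\bigl\{\psi(s,K(s))-b(s)\partial f(s,K(s))\bigr\}\,ds\Bigr].
\end{equation}
\end{lemm}

\subsection{Rates and their flows}

A \emph{rate} is a bounded $\mathbb{G}$-progressive field $\rho:[0,T)\times\Omega\times\R\to\R$ which is continuous in $k$. Two rates are identified if they agree, as functions of $k$, for a.e.\ $(t,\omega)$.

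\begin{lemm}\label{lemm: linear}
Let $\rho$ be a rate and $\iota\in\{0,1\}$. For $\varphi,\psi$ as above, the equation $f=\cT[\varphi,\psi+\rho(\partial f-\iota f)]$ has a unique solution with $f,\partial f\in\cS(\bH)$.
\end{lemm}

\begin{proof}
By \eqref{T estimate}, the map $g\mapsto\rho\,(\partial-\iota)\cT[\varphi,\psi+g]$ is a contraction of $\cS(\bH)$ for large $\mu$.
\end{proof}

\begin{lemm}\label{lemm: flow}
Let $\rho$ be a rate. For every $(t,k,\omega)$, the equation
\begin{equation}\label{flow}
	K(s)=k+\int^s_t\rho(\nu,K(\nu))\,d\nu-\bigl(N(s)-N(t)\bigr),\quad s\in[t,T],
\end{equation}
has a maximal solution $K^{t,k}$. It is adapted, jointly measurable and nondecreasing in $k$, and $K^{s,K^{t,k}(s)}=K^{t,k}$ on $[s,T]$.
\end{lemm}

\begin{proof}
The fields $\rho_n(s,k):=\sup_{q\in\mathbb{Q}}\{\rho(s,q)-n|k-q|\}$ are $n$-Lipschitz in $k$ and uniformly bounded. They decrease to $\rho$, locally uniformly in $k$. For each $\omega$, equation \eqref{flow} with $\rho_n$ is an ordinary differential equation for $K+N$. By comparison, its solutions are nondecreasing in $k$, decrease in $n$, and dominate every solution of \eqref{flow}. Their limit solves \eqref{flow} by dominated convergence, so it is the maximal solution. The flow property holds because restrictions and concatenations of solutions are solutions.
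\end{proof}

\section{Well-posedness of the singular EBSVIE}\label{sec: EBSVIE}

\begin{assum}\label{ass: discount}
The discount kernel is $h(\tau,s)=\exp(-\int^s_\tau\delta(\nu,s)\,d\nu)$ for a continuous function $\delta$ on $[0,T]^2$.
\end{assum}

Thus $h(s,s)=1$ and $\dot h=\delta h$. We put $\delta_-:=\min\delta$, $\delta_+:=\max\delta$ and $L:=\max|\delta|$. Every positive $C^1$ discount function $h_0(s-\tau)$ with $h_0(0)=1$ is covered, by taking $\delta(\tau,s)=-(h_0'/h_0)((s-\tau)^+)$.

In this section $u,\hat u\in\bB$ are strictly decreasing functions, and Assumptions~\ref{ass: noise} and \ref{ass: discount} are in force. For $\chi\in\bB$ we write $\chi_s:=\chi(\cdot+\gamma(s))$, so that $\|\chi_s\|\leq e^{\lambda\gamma^*}\|\chi\|$. Given a rate $\rho$, let $F=F^\rho$ be the $\bB^1$-valued solution, provided by Lemma~\ref{lemm: linear}, of
\begin{equation}\label{F}
	F(\tau;\cdot)=\cT\bigl[h(\tau,T)\hat u_T,\ h(\tau,\cdot)u_\cdot+\rho\,\partial F(\tau;\cdot)\bigr],\quad\tau\in[0,T].
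\end{equation}
We put $w^\rho:=-\partial F^\rho$ and introduce the cone
\begin{equation*}
	\cC:=\bigl\{\chi\in\bB^1\bigm|\chi>0\ \text{and}\ \delta_-\chi\leq\dot\chi\leq\delta_+\chi\ \text{on}\ [0,T]\times\R\bigr\}.
\end{equation*}
Every $\chi\in\cC$ satisfies
\begin{equation}\label{Harnack}
	e^{-L|\tau-\tau'|}\chi(\tau')\leq\chi(\tau)\leq e^{L|\tau-\tau'|}\chi(\tau'),\quad\tau,\tau'\in[0,T].
\end{equation}

\begin{prop}\label{prop: linear}
Let $\rho$ be a rate and $t<T$.
\begin{enumerate}
\item[(i)] Let $K$ be an adapted solution of \eqref{flow} with an $\cF_t$-measurable initial value, and put $z:=K+\gamma$. Then
\begin{equation}\label{representation}
	F(\tau;t,K(t))=\E_t\Bigl[\int^T_th(\tau,s)u(z(s))\,ds+h(\tau,T)\hat u(z(T))\Bigr].
\end{equation}
Moreover, $K$ is a.s.\ the maximal solution.
\item[(ii)] $w^\rho(t)\in\cC$ a.s. Furthermore, $w^\rho(\tau;t,k)\geq w_*(t,k)$ for all $(\tau,k)$, where $w_*(t,\cdot)$ is a strictly positive random function which depends on $\rho$ only through an upper bound for $|\rho|$.
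\end{enumerate}
\end{prop}

\begin{proof}
(i) Formula \eqref{representation} is \eqref{Ito} with $b(s)=\rho(s,K(s))$. It holds both for $K$ and for the maximal solution. These two processes are ordered and $u$ is strictly decreasing, so they coincide.

(ii) In the same way, $\dot F$ is given by \eqref{representation} with $\delta h$ in place of $h$. Hence each of $F$, $\delta_+F-\dot F$ and $\dot F-\delta_-F$ is a conditional expectation of $u(z(s))$ and $\hat u(z(T))$ against nonnegative weights. Since the flow is monotone, these three fields are nonincreasing in $k$. This gives $w^\rho\geq0$ and $\delta_-w^\rho\leq\dot w^\rho\leq\delta_+w^\rho$, a.s.\ for all $(\tau,k)$ by continuity. The strictly positive lower bound is Lemma~\ref{lemm: positivity}.
\end{proof}

Suppose that $w\in\cS(\bB^1)$ satisfies $w(t)\in\cC$ a.s.\ for every $t$. Define
\begin{equation*}
	R[w](t,k):=\frac{\dot w(t;t,k)}{w(t;t,k)},
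\end{equation*}
with the value $\delta_-$ on the exceptional set. This is a rate with values in $[\delta_-,\delta_+]$. The \emph{mild form} of \eqref{EBSVIE} is the equation
\begin{equation}\label{fixed point}
	\rho=R[w^\rho].
\end{equation}
The formal correspondence is $Y(\tau,t)=F(\tau;t,k-N(t))$ and $Z(\tau,t)=\vt(t)w^\rho(\tau;t,k-N(t))$. Only \eqref{fixed point} is used below.

The map $R$ is not Lipschitz, because its denominator can be small. The next lemma shows that this does no harm once $R$ is multiplied by the solution.

\begin{lemm}\label{lemm: Lipschitz}
If $w(t),w'(t)\in\cC$, then
\begin{equation*}
	\bigl\|\bigl(R[w](t)-R[w'](t)\bigr)w(t)\bigr\|\leq(1+L)^2e^{LT}\|w(t)-w'(t)\|.
\end{equation*}
\end{lemm}

\begin{proof}
Fix $k$. On the diagonal $\tau=t$ we have
\begin{equation*}
	(R[w]-R[w'])\,w=(\dot w-\dot w')-R[w']\,(w-w'),
\end{equation*}
and $|R[w']|\leq L$. By \eqref{Harnack}, $w(\tau;t,k)\leq e^{LT}w(t;t,k)$ and $|\dot w(\tau;t,k)|\leq Le^{LT}w(t;t,k)$ for every $\tau$. Combining these facts gives the claim.
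\end{proof}

\begin{theo}\label{theo: EBSVIE}
There is exactly one rate satisfying \eqref{fixed point}. It takes values in $[\delta_-,\delta_+]$.
\end{theo}

\begin{proof}
Let $\rho,\rho'$ be rates bounded by $L$. Subtracting the corresponding equations \eqref{F} gives
\begin{equation*}
	w^\rho-w^{\rho'}=\partial\cT\bigl[0,\ \rho\,(w^\rho-w^{\rho'})+(\rho-\rho')w^{\rho'}\bigr].
\end{equation*}
By \eqref{T estimate}, we can fix $\mu$, independently of $\rho$ and $\rho'$, so large that
\begin{equation}\label{stability}
	|w^\rho-w^{\rho'}|_\mu\leq\frac{1}{2(1+L)^2e^{LT}}\,\bigl|(\rho-\rho')w^{\rho'}\bigr|_\mu.
\end{equation}
If $\rho$ and $\rho'$ both solve \eqref{fixed point}, Lemma~\ref{lemm: Lipschitz} gives $|w^\rho-w^{\rho'}|_\mu\leq\frac12|w^\rho-w^{\rho'}|_\mu$. Hence $w^\rho=w^{\rho'}$, and so $\rho=\rho'$.

For existence, put $\rho_0:=\delta_-$, $w_{n+1}:=w^{\rho_n}$ and $\rho_{n+1}:=R[w_{n+1}]$. This is legitimate by Proposition~\ref{prop: linear}. For $n\geq2$, estimate \eqref{stability} and Lemma~\ref{lemm: Lipschitz} yield
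\begin{equation*}
	|w_{n+1}-w_n|_\mu\leq\tfrac12|w_n-w_{n-1}|_\mu.
\end{equation*}
Thus $w_n$ converges to some $w$ in $\cS(\bB^1)$. The lower bound $w_*$ does not depend on $n$, so $w(t)\in\cC$ a.s.\ for every $t$. Put $\rho:=R[w]$. By Lemma~\ref{lemm: Lipschitz},
\begin{equation*}
	\rho_nw_{n+1}-\rho w=\rho_n(w_{n+1}-w)+(R[w_n]-R[w])\,w\longrightarrow0\quad\text{in}\ \cS(\bB^1).
\end{equation*}
Passing to the limit in \eqref{F}, we obtain $w=w^\rho$.
\end{proof}

We also need the equation of the diagonal. For an arbitrary rate, put
\begin{equation*}
	V(t):=F(t;t),\qquad Q(t):=\dot F(t;t).
\end{equation*}

\begin{lemm}\label{lemm: diagonal}
It holds that $V=\cT[\hat u_T,\ u_\cdot-Q+\rho\,\partial V]$.
\end{lemm}

\begin{proof}
Write \eqref{F} as $F(\tau;\cdot)=\cT[\Phi(\tau),\Psi(\tau;\cdot)]$. Then $\Phi(T)=\hat u_T$ and $\Psi(s;s)=u_s+\rho(s)\partial V(s)$. In the formula for $F(t;t)$, insert
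\begin{equation*}
	\Phi(t)=\Phi(T)-\int^T_t\dot\Phi(\nu)\,d\nu,\qquad\Psi(t;s)=\Psi(s;s)-\int^s_t\dot\Psi(\nu;s)\,d\nu.
\end{equation*}
By Fubini's theorem, $V(t)$ equals $\cT[\hat u_T,u_\cdot+\rho\,\partial V](t)$ minus
\begin{equation*}
	\int^T_t\E_t\Bigl[P_{t,\nu}\Bigl(P_{\nu,T}\dot\Phi(\nu)+\int^T_\nu P_{\nu,s}\dot\Psi(\nu;s)\,ds\Bigr)\Bigr]d\nu.
\end{equation*}
Since $P_{t,\nu}$ is $\cG_\nu$-measurable, conditioning on $\cF_\nu$ turns the inner parenthesis into $\dot F(\nu;\nu)=Q(\nu)$.
\end{proof}

\section{The consumption-investment problem without commitment}\label{sec: problem}

Let $r$, $\theta$ and $\vt$ be $\mathbb{G}$-progressive, with $\int^T_0(|r|+|\theta|^2)\,ds<\infty$ a.s. From now on,
\begin{equation*}
	\gamma(t):=-\int^t_0\Bigl(r+\frac{|\theta|^2+\vt^2}{2}\Bigr)ds-\int^t_0\theta\cdot dW,
\end{equation*}
so that the state price density is $\Lambda(t):=e^{\gamma(t)-N(t)}$. We keep Assumptions~\ref{ass: noise} and \ref{ass: discount}, and add the following one.

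\begin{assum}\label{ass: utility}
The functions $U,\hat U\in C^1((0,\infty))$ are strictly increasing and strictly concave, and their derivatives map $(0,\infty)$ onto $(0,\infty)$. The inverses $I,\hat I$ of $U',\hat U'$ satisfy $I(y)+\hat I(y)\leq C(1+y^{-\alpha})$ for some $\alpha\in[1,\lambda)$.
\end{assum}

Define $u(z):=U(I(e^z))$ and $m(z):=e^zI(e^z)$, and define $\hat u,\hat m$ from $\hat U$ in the same way. By concavity,
\begin{equation*}
	U(1)-e^z\leq u(z)\leq U(1)+U'(1)I(e^z).
\end{equation*}
Hence $u,\hat u,m,\hat m\in\bB$. Since $u$ and $\hat u$ are strictly decreasing, Section~\ref{sec: EBSVIE} applies.

Let $t<T$ and let $\xi>0$ be $\cF_t$-measurable. A \emph{plan} from $(t,\xi)$ on $[t,t']$ is a pair $(c,X)$ of positive progressive processes such that $X(t)=\xi$ and \eqref{wealth} holds for some portfolio. Then $\Lambda X+\int_t\Lambda c\,ds$ is a positive local martingale, so
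\begin{equation}\label{budget}
	\E_t\Bigl[\int^{t'}_t\Lambda(s)c(s)\,ds+\Lambda(t')X(t')\Bigr]\leq\Lambda(t)\xi.
\end{equation}
Conversely, by martingale representation, any positive $c$ and $X(t')$ satisfying \eqref{budget} with equality belong to a plan. Since $U(c)\leq C(1+\Lambda^{-\alpha})+\Lambda c$, and likewise for $\hat U$, the payoff \eqref{payoff} of a plan on $[t,T]$ is well-defined in $[-\infty,\infty)$.

\begin{defi}\label{defi: equilibrium}
A \emph{strategy} $\Pi$ assigns to every $(t,\xi)$ a plan $\Pi(t,\xi)=(c,X)$ on $[t,T]$ with finite payoff, whose restriction to $[s,T]$ equals $\Pi(s,X(s))$ for every $s\in[t,T)$. For a plan $(c,X)$ from $(t,\xi)$ on $[t,t+\ep]$, let $(c,X)\oplus\Pi$ be its continuation by $\Pi(t+\ep,X(t+\ep))$. Put
\begin{equation*}
	\Gamma_\ep(t,\xi):=\esssup_{(c,X)}J\bigl(t;(c,X)\oplus\Pi\bigr)-J\bigl(t;\Pi(t,\xi)\bigr)\geq0.
\end{equation*}
We call $\Pi$ a \emph{closed-loop equilibrium} if, for every $(t,\xi)$, we have $\Gamma_\ep(t,\xi)/\ep\to0$ in probability as $\ep\downarrow0$.
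\end{defi}

\begin{rem}
The definitions in \cite{EP,BKM} test one fixed deviation at a time. Definition~\ref{defi: equilibrium} is more demanding, since the deviation may be unbounded and may depend on $\ep$. A uniformity requirement of this kind appears in \cite{HP2}.
\end{rem}

Next we attach a strategy to each rate $\rho$. Along a solution $K$ of \eqref{flow}, the process $z=K+\gamma$ satisfies
\begin{equation}\label{Euler}
	e^{z(s)}=e^{z(t)}\,\frac{\Lambda(s)}{\Lambda(t)}\,\exp\Bigl(\int^s_t\rho(\nu,K(\nu))\,d\nu\Bigr).
\end{equation}
If $e^{z}$ is the marginal utility of consumption, this is the Euler equation of an investor who discounts at rate $\rho$. Using Lemma~\ref{lemm: linear}, define $M$ and $\cX$ by
\begin{equation}\label{M}
	M=\cT\bigl[\hat m_T,\ m_\cdot+\rho(\partial M-M)\bigr],\qquad\cX(t,k):=e^{-k-\gamma(t)}M(t,k).
\end{equation}

\begin{prop}\label{prop: strategy}
Let $\rho$ be a rate. For every $t<T$, the function $\cX(t,\cdot)$ is a.s.\ a strictly decreasing $C^1$ bijection from $\R$ onto $(0,\infty)$. Denote its inverse by $\kappa(t,\cdot)$. With $K=K^{t,\kappa(t,\xi)}$ and $z=K+\gamma$, the formulas
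\begin{equation*}
	c(s)=I(e^{z(s)}),\qquad X(s)=\cX(s,K(s))\ \ (s<T),\qquad X(T)=\hat I(e^{z(T)})
\end{equation*}
define a strategy $\Pi^\rho$, whose plans satisfy \eqref{budget} with equality. The self $\tau$ assigns the value $F(\tau;t,\kappa(t,\xi))$ to $\Pi^\rho(t,\xi)$.
\end{prop}

\begin{proof}
Let $K$ solve \eqref{flow}. By Lemma~\ref{lemm: Ito}, for $s\in[t,T)$,
\begin{equation*}
	M(s,K(s))=\E_s\Bigl[\hat m(z(T))+\int^T_s\bigl\{m(z(\nu))-(\rho M)(\nu,K(\nu))\bigr\}d\nu\Bigr].
\end{equation*}
This is a linear backward equation with a bounded coefficient. Putting $D(s):=\exp(-\int^s_t\rho(\nu,K(\nu))\,d\nu)$, we obtain by Fubini's theorem
\begin{equation*}
	M(t,K(t))=\E_t\Bigl[D(T)\hat m(z(T))+\int^T_tD(s)m(z(s))\,ds\Bigr].
\end{equation*}
In view of \eqref{Euler}, this reads
\begin{equation}\label{price}
	\Lambda(t)\cX(t,K(t))=\E_t\Bigl[\int^T_t\Lambda(s)I(e^{z(s)})\,ds+\Lambda(T)\hat I(e^{z(T)})\Bigr].
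\end{equation}
If $k<k'$, then $K^{t,k}\leq K^{t,k'}$, with strict inequality near time $t$. Hence $\cX(t,\cdot)$ is strictly decreasing. Since $\rho$ is bounded, \eqref{Euler} and monotone or dominated convergence show that its limits at $-\infty$ and $+\infty$ are $\infty$ and $0$.

Applying \eqref{price} at each time $s$ shows that $X$ is a version of the wealth process which finances $c$ and $X(T)$. Since $\kappa(s,X(s))=K(s)$, the consistency required of a strategy follows from the flow property. The last assertion is \eqref{representation}.
\end{proof}

We call $\Pi^\rho$ the \emph{Euler strategy} with rate $\rho$. Its consumption is the feedback $I(e^{\kappa(t,x)+\gamma(t)})$ of the current wealth $x$, and its value function is $v(t,x):=V(t,\kappa(t,x))$. Both fields are $\mathbb{G}$-adapted. We can now state the main result.

\begin{theo}\label{theo: main}
Let Assumptions~\ref{ass: noise}, \ref{ass: discount} and \ref{ass: utility} hold. For a rate $\rho$, the following are equivalent.
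\begin{enumerate}
\item[(a)] $\Pi^\rho$ is a closed-loop equilibrium.
\item[(b)] For every $t<T$, a.s., $\partial V(t,k)=e^{k+\gamma(t)}\partial\cX(t,k)$ for all $k$.
\item[(c)] $\rho=R[w^\rho]$.
\end{enumerate}
Consequently, a closed-loop equilibrium exists, and exactly one Euler strategy is a closed-loop equilibrium. Its rate takes values in $[\delta_-,\delta_+]$. Its value function $v(t,\cdot)$ is $C^2$, strictly increasing and strictly concave, and its consumption is $I(v_x)$. For $t+\ep<T$,
\begin{equation}\label{gain}
	\Gamma_\ep(t,\xi)\leq C\ep^2\,e^{\lambda|\kappa(t,\xi)|}\,\E_t\bigl[e^{\lambda\gamma^*}+\|w^\rho(t+\ep)\|\bigr],
\end{equation}
and the last factor stays bounded in $L^1(\Omega)$ as $\ep\downarrow0$.
\end{theo}

Condition (b) says that the marginal value of wealth equals the marginal utility of consumption.

\begin{rem}
\begin{enumerate}
\item[(i)] Assumption~\ref{ass: noise}~(ii) holds for every $\lambda$ if $\theta$ is bounded and $r$ is bounded or is a continuous Gaussian process. The theorem thus covers Gaussian term structure models with bonds and a stock whose own risk is priced. It also covers bounded prices of risk which depend in an arbitrary way on the path of $W$, as in rough volatility models completed by a traded variance claim.
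\item[(ii)] A constant rate gives the optimal plan of an exponential discounter~\cite{CH,KS}. By \eqref{Euler} and \eqref{price}, the function $\cX$ of the equilibrium lies between those of the constant rates $\delta_+$ and $\delta_-$. Hence, at every wealth level, equilibrium consumption lies between the optimal consumptions for the discount rates $\delta_-$ and $\delta_+$.
\item[(iii)] For $U=\hat U=\log$, we find $w^\rho(\tau;t,k)=\int^T_th(\tau,s)\,ds+h(\tau,T)$ and $c(t)=X(t)/w^\rho(t;t)$. This is the known logarithmic rule~\cite{MN,ZSW}.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem: classical}
Suppose that the coefficients are deterministic. After a rotation of the Brownian motion we may take $\theta=0$, and the condition on $\vt$ then concerns the Sharpe ratio of the market. All the fields of the equilibrium are deterministic. The function $M$ solves a heat equation with a locally bounded source, so the It\^o--Krylov formula~\cite{Krylov} applies. It shows that the equilibrium is the Markov feedback
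\begin{equation}\label{feedback}
	c=I(v_x),\qquad\pi=0,\qquad\varpi=-\vt\,v_x/v_{xx}.
\end{equation}

Conversely, let $r$ and $\vt$ be continuous. Let $v$ be the payoff of a feedback of the form \eqref{feedback}, and let $q$ be the same expectation with $\dot h$ in place of $h$. Suppose that they solve the equilibrium HJB equation
\begin{equation*}
	v_t+rxv_x-\frac{\vt^2v_x^2}{2v_{xx}}+U(I(v_x))-v_xI(v_x)=q,
\end{equation*}
and that they are regular in the following sense.
\begin{itemize}
\item For $t<T$, we have $v_x\in C^{1,2}$ and $v_{xx}<0$, the function $q_x$ is continuous, and $v_x(t,\cdot)$ maps onto $(0,\infty)$.
\item The function $v_x$ extends continuously to $t=T$ with value $\hat U'$.
\item The closed-loop wealth equation has pathwise unique positive solutions, and these satisfy \eqref{budget} with equality.
\end{itemize}
Differentiating the equation in $x$ and using It\^o's formula, we see that $y(s)=v_x(s,X(s))$ satisfies $dy=y\{(q_x/v_x-r)\,ds-\vt\,dB\}$. Wealth paths do not cross, and consumption increases with wealth. Hence $\delta_+v-q$ and $q-\delta_-v$ are nondecreasing in $x$, that is, $\delta_-\leq q_x/v_x\leq\delta_+$. By Proposition~\ref{prop: linear}~(i), the feedback is therefore an Euler strategy. It satisfies (b), so it is the equilibrium of Theorem~\ref{theo: main}.
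\end{rem}

\section{Proof of Theorem~\ref{theo: main}: Duality methods}\label{sec: proof}

Fix a rate $\rho$ and write $w=w^\rho$. Since $e^{k+\gamma(t)}\partial\cX=\partial M-M$, condition (b) means that
\begin{equation*}
	\cE:=\partial M-M-\partial V
\end{equation*}
vanishes. We first compare (b) with (c).

\begin{lemm}\label{lemm: envelope}
Conditions (b) and (c) are equivalent.
\end{lemm}

\begin{proof}
The function $u(z)-m(z)=\sup_{c>0}\{U(c)-e^zc\}$ is $C^1$ with derivative $-m(z)$. Thus $(\partial-1)m=\partial u$ in the sense of distributions, and the same holds for $\hat m$ and $\hat u$. It follows that
\begin{equation*}
	(\partial-1)\cT[\hat m_T,m_\cdot]=\partial\cT[\hat u_T,u_\cdot].
\end{equation*}
We also have $\partial\cT[0,Q]=\cT[0,\partial Q]$. By \eqref{M} and Lemma~\ref{lemm: diagonal},
\begin{align*}
	\cE&=(\partial-1)\cT\bigl[\hat m_T,\ m_\cdot+\rho\,\cE+\rho\,\partial V\bigr]-\partial\cT\bigl[\hat u_T,\ u_\cdot-Q+\rho\,\partial V\bigr]\\
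	&=(\partial-1)\cT[0,\rho\,\cE]+\cT[0,\Delta],
\end{align*}
where
\begin{equation*}
	\Delta(t):=\partial Q(t)-\rho(t)\partial V(t)=\bigl(\rho(t)-R[w](t)\bigr)w(t;t).
\end{equation*}
If (c) holds, then $\Delta=0$ a.e. Estimate \eqref{T estimate} gives $|\cE|_\mu\leq C\mu^{-1/2}|\cE|_\mu$ for every $\mu$, so $\cE=0$.

If (b) holds, then $\cT[0,\Delta]=0$. Lemma~\ref{lemm: Ito} with $K(s)=k-N(s)$ shows that $\int^t_0\Delta(s,k-N(s))\,ds$ is a martingale. Being continuous and of finite variation, it vanishes. We let $k$ run through $\mathbb{Q}$ and use continuity in $k$ to get $\Delta=0$ a.e. Since $w>0$, this is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: main}]
Fix $(t,\xi)$ and put $t':=t+\ep<T$. Let $(\bar c,\bar X)=\Pi^\rho(t,\xi)$, with the associated processes $K$ and $z$. Define
\begin{equation*}
	y(s):=e^{z(t)}\Lambda(s)/\Lambda(t).
\end{equation*}
For a plan $(c,X)$ from $(t,\xi)$ on $[t,t']$, put $K':=\kappa(t',X(t'))$. By Proposition~\ref{prop: strategy} and the tower property, the gain $J(t;(c,X)\oplus\Pi^\rho)-J(t;\bar c,\bar X)$ equals
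\begin{equation}\label{deviation}
	\E_t\Bigl[\int^{t'}_th(t,s)\bigl\{U(c(s))-U(\bar c(s))\bigr\}ds+F(t;t',K')-F(t;t',K(t'))\Bigr].
\end{equation}

\emph{Sufficiency}: Assume (b) and (c). Then $|\rho|\leq L$, and \eqref{Euler} gives $|\log y(s)-z(s)|\leq L\ep$ on $[t,t']$. The plan $(c,X)$ satisfies \eqref{budget}, and $(\bar c,\bar X)$ satisfies it with equality. Hence \eqref{deviation} is at most $\E_t[\int^{t'}_tG_1(s)\,ds+G_2]$, where
\begin{align*}
	G_1(s)&:=h(t,s)\bigl\{U(c(s))-U(\bar c(s))\bigr\}-y(s)\bigl\{c(s)-\bar c(s)\bigr\},\\
	G_2&:=F(t;t',K')-F(t;t',K(t'))-y(t')\bigl\{\cX(t',K')-\cX(t',K(t'))\bigr\}.
\end{align*}

As a function of $c(s)$, the term $G_1(s)$ is largest at $c^*=I(y(s)/h(t,s))$. Both $c^*$ and $\bar c(s)$ lie in $(0,I(e^{z(s)-2L\ep})]$. By concavity and $U'(\bar c(s))=e^{z(s)}$,
\begin{equation*}
	G_1(s)\leq\bigl\{h(t,s)e^{z(s)}-y(s)\bigr\}\bigl\{c^*-\bar c(s)\bigr\}\leq C\ep\,m(z(s)-2L\ep)\leq C\ep\,e^{\lambda\gamma^*}e^{\lambda|K(s)|}.
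\end{equation*}

The continuation value of the self $t$ need not be concave in wealth, so we estimate $G_2$ directly. Condition (b) gives $\partial\cX(t',k)=-e^{-k-\gamma(t')}w(t';t',k)$. Therefore
\begin{align*}
	G_2&=\int^{K'}_{K(t')}\bigl\{y(t')e^{-k-\gamma(t')}w(t';t',k)-w(t;t',k)\bigr\}dk\\
	&=\int^{K'}_{K(t')}\bigl\{e^{K(t')-k+\eta_1}-e^{\eta_2(k)}\bigr\}\,w(t';t',k)\,dk,
\end{align*}
where $|\eta_1|\leq L\ep$ and, by \eqref{Harnack}, $|\eta_2(k)|\leq L\ep$. The integrand is nonpositive for $k\geq K(t')+2L\ep$ and nonnegative for $k\leq K(t')-2L\ep$. Whatever the value of $K'$, only the interval $|k-K(t')|\leq2L\ep$ can thus contribute positively to $G_2$. On that interval the expression in braces is bounded by $C\ep$. Hence
\begin{equation*}
	G_2\leq C\ep^2\,\|w(t')\|\,e^{\lambda|K(t')|}.
\end{equation*}

Neither bound depends on the deviation. Since $\gamma^*$ and $\|w(t')\|$ are $\cH_t$-measurable, \eqref{moment} yields \eqref{gain}. The last factor in \eqref{gain} is bounded in $L^1(\Omega)$ for $\ep\leq(T-t)/2$, because $w\in\cS(\bB^1)$. This proves (a).

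\emph{Necessity}: Assume (a). Fix $t<T$ and $k\in\mathbb{Q}$, and take $\xi=\cX(t,k)$. For $\eta,\zeta\in\mathbb{Q}$, consider the consumption $c(s)=I(e^{z(s)+\eta})$ on $[t,t']$ and the final wealth $\xi'=\cX(t',K(t')+\ep\zeta)$. The excess cost of this pair is
\begin{equation*}
	b_\ep:=\E_t\Bigl[\int^{t'}_ty(s)\bigl\{c(s)-\bar c(s)\bigr\}ds+y(t')\bigl\{\xi'-\bar X(t')\bigr\}\Bigr].
\end{equation*}
Let $g_\ep$ be the expression \eqref{deviation} for this $c$ and for $K'=K(t')+\ep\zeta$. On the event $\{b_\ep\leq0\}\in\cF_t$, we add $-b_\ep/(\ep y(s))\geq0$ to $c(s)$, which makes \eqref{budget} an equality. Off this event we keep $(\bar c,\bar X)$. The result is a plan, so
\begin{equation}\label{lower}
	\Gamma_\ep(t,\xi)\geq g_\ep\mathbf{1}_{\{b_\ep\leq0\}}.
\end{equation}

Write the increments of $F$ and of $\cX$ as integrals of their $k$-derivatives, and recall that $y(s)=D(s)e^{z(s)}$ and $e^{k+\gamma}\partial\cX=\partial M-M$. The right-continuity in Lemma~\ref{lemm: T}, the bound \eqref{moment} and dominated convergence then give, in $L^1(\Omega)$ as $\ep\downarrow0$,
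\begin{equation*}
	b_\ep/\ep\to i(\eta)+\zeta a,\qquad g_\ep/\ep\to j(\eta)+\zeta p.
\end{equation*}
Here, with $z=k+\gamma(t)$,
\begin{align*}
	i(\eta)&:=e^z\bigl\{I(e^{z+\eta})-I(e^z)\bigr\},&a&:=(\partial M-M)(t,k)\leq0,\\
	j(\eta)&:=u(z+\eta)-u(z),&p&:=\partial V(t,k)<0.
\end{align*}
By (a) and \eqref{lower}, the following implication holds a.s.:
\begin{equation}\label{implication}
	i(\eta)+\zeta a<0\quad\Longrightarrow\quad j(\eta)+\zeta p\leq0.
\end{equation}
It holds for all rational $\eta,\zeta$ simultaneously, and hence for all real $\zeta$ by continuity.

The sign of $i(\eta)$ is opposite to that of $\eta$. If $a=0$, taking $\eta>0$ and $\zeta\to-\infty$ contradicts \eqref{implication}. Thus $a<0$, and letting $\zeta\downarrow-i(\eta)/a$ gives $j(\eta)\leq i(\eta)p/a$. By the mean value theorem, $j(\eta)/i(\eta)\to1$ as $\eta\to0$. Using both signs of $\eta$, we conclude that $p=a$. Hence $\cE(t,k)=0$ for rational $k$, and (b) follows by continuity.

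\emph{Conclusion}: Together with Lemma~\ref{lemm: envelope}, this proves the equivalence of (a), (b) and (c). Existence and uniqueness follow from Theorem~\ref{theo: EBSVIE}. Finally, (b) and $w>0$ give $\partial\cX<0$. Thus $\kappa(t,\cdot)$ is $C^1$ with a negative derivative, and $v_x(t,x)=e^{\kappa(t,x)+\gamma(t)}$. This yields the assertions on $v$.
\end{proof}

\appendix
\section{Appendix}\label{app}

We prove Lemma~\ref{lemm: Ito} and the lower bound used in Proposition~\ref{prop: linear}.

\begin{proof}[Proof of Lemma~\ref{lemm: Ito}]
The process $\int_t\varsigma\,dN$ is an $(\cH_s)$-martingale with bounded quadratic variation. This gives \eqref{moment}, with any exponent in place of $\lambda$.

We may assume that $K(t)$ is bounded. Let $\chi\in L^1(\Omega;\bB)$ be $\cG_T$-measurable, and let $s\in(t,T]$. For $\nu<s$, the field $P_{\nu,s}\chi(k)$ is $\cH_0$-measurable. It is a smooth function of $(A(s)-A(\nu),k)$ which solves the heat equation. Apply It\^o's formula to $P_{\nu,s}\chi(K(\nu))$ on $[t,s']$ with $s'<s$, in the filtration $(\cH_\nu)$. The second-order term cancels the time derivative. By \eqref{heat} and \eqref{moment}, the stochastic integral has conditional mean zero, and we may let $s'\uparrow s$. We obtain
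\begin{equation*}
	\E\bigl[\chi(K(s))\bigm|\cH_t\bigr]=P_{t,s}\chi(K(t))+\E\Bigl[\int^s_tb(\nu)\,\partial P_{\nu,s}\chi(K(\nu))\,d\nu\Bigm|\cH_t\Bigr].
\end{equation*}

Use this identity with $(\chi,s)=(\varphi,T)$ and with $\chi=\psi(s)$, and integrate the latter in $s$. Fubini's theorem applies because $(s-\nu)^{-1/2}(T-s)^{-1/2}$ is integrable on $\{t<\nu<s<T\}$. Writing $\tilde f(\nu):=P_{\nu,T}\varphi+\int^T_\nu P_{\nu,s}\psi(s)\,ds$, we get
\begin{equation*}
	\E_t\Bigl[\varphi(K(T))+\int^T_t\psi(s,K(s))\,ds\Bigr]=\E_t\Bigl[\tilde f(t,K(t))+\int^T_tb(\nu)\,\partial\tilde f(\nu,K(\nu))\,d\nu\Bigr].
\end{equation*}
The variables $b(\nu)$ and $K(\nu)$ are $\cF_\nu$-measurable, while $\E_\nu[\tilde f(\nu)]=f(\nu)$ and $\E_\nu[\partial\tilde f(\nu)]=\partial f(\nu)$. Hence \eqref{Ito} follows from the tower property.
\end{proof}

The following proof uses coupling by reflection~\cite{LR}.

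\begin{lemm}\label{lemm: positivity}
In the setting of Section~\ref{sec: EBSVIE}, let $\rho$ be a rate with $|\rho|\leq\bar\rho$, and let $t<T$. There is a constant $c_t>0$, depending on $\rho$ only through $\bar\rho$, such that a.s., for all $(\tau,k)$,
\begin{equation*}
	w^\rho(\tau;t,k)\geq w_*(t,k):=c_t\,\E_t\bigl[\hat u_T(k-1)-\hat u_T(k+1)\bigr]>0.
\end{equation*}
\end{lemm}

\begin{proof}
We have already shown that $w=w^\rho\geq0$. Fix $\tau$, $k$ and $x\in(0,1]$. Put
\begin{equation*}
	S(s):=x-\bar\rho\,(s-t)+N(s)-N(t),
\end{equation*}
and let $\sigma$ be the first zero of $S$, with $\sigma=\infty$ if there is none in $[t,T]$. Define $K^-:=k-S$. Define $K^+:=k+S$ up to time $\sigma$ and $K^+:=K^-$ afterwards. Then $K^-\leq K^+$, and before $\sigma$ the two drifts are $\bar\rho$ and $-\bar\rho$.

Both processes are of the form allowed in Lemma~\ref{lemm: Ito}. Apply \eqref{Ito} to \eqref{F} along each of them and subtract. The integrands cancel after $\sigma$, so
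\begin{align*}
	&F(\tau;t,k-x)-F(\tau;t,k+x)\\
	&=\E_t\Bigl[h(\tau,T)\bigl\{\hat u_T(K^-(T))-\hat u_T(K^+(T))\bigr\}+\int^T_th(\tau,s)\bigl\{u_s(K^-(s))-u_s(K^+(s))\bigr\}ds\\
	&\hspace{1.2cm}+\int^{\sigma\wedge T}_t\bigl\{\bigl((\bar\rho-\rho)w\bigr)(\tau;s,K^-(s))+\bigl((\bar\rho+\rho)w\bigr)(\tau;s,K^+(s))\bigr\}ds\Bigr].
\end{align*}
All the terms on the right are nonnegative. On the event $O:=\{\sigma>T,\ S(T)\geq1\}$, the first one is at least $e^{-LT}\{\hat u_T(k-1)-\hat u_T(k+1)\}$.

Conditionally on $\cH_t$, the process $N(s)-N(t)$ is a Brownian motion run with the deterministic clock $A(s)-A(t)$. In this clock, $S$ dominates a Brownian motion started at $x$ with drift $-\beta$, where $\beta:=\bar\rho/\vt_0^2$. The total time is $a:=A(T)-A(t)\in[\vt_0^2(T-t),\vt_1^2(T-t)]$. When killed at $0$, this Brownian motion has at time $a$ the density
\begin{equation*}
	\frac{1}{\sqrt{2\pi a}}\exp\Bigl(-\frac{(x'-x+\beta a)^2}{2a}\Bigr)\bigl(1-e^{-2xx'/a}\bigr),\quad x'>0.
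\end{equation*}
Integrating over $x'\in[1,2]$ gives $\mathbb{P}(O|\cH_t)\geq c'_tx$ for a constant $c'_t>0$.

Since $\hat u_T$ is $\cH_t$-measurable, we may divide by $2x$ and let $x\downarrow0$ along a sequence. This gives the claimed bound with $c_t=e^{-LT}c'_t/2$. It holds for rational $(\tau,k)$, and hence for all $(\tau,k)$ by continuity. Finally, on $|k|\leq n$ we have
\begin{equation*}
	w_*(t,k)\geq c_t\,\E_t\Bigl[\min_{|k'|\leq n}\bigl\{\hat u_T(k'-1)-\hat u_T(k'+1)\bigr\}\Bigr]>0\quad\text{a.s.},
\end{equation*}
because $\hat u$ is continuous and strictly decreasing.
\end{proof}

\end{document}
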